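\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype,indentfirst}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\VVec}{\mathrm{Vec}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\allowdisplaybreaks
\title{A local criterion for integral modular categorification}
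\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We localize the criterion of Dong and Palcoux for integral modular categorification at an arbitrary set of primes. The normalized $S$-matrix of an integral modular fusion category is a product of commuting unitary matrices, one for each prime $p$. We show that the factor at $p$ satisfies the criterion with all dimensions replaced by their $p$-parts, and that its connected components are the $p$-blocks of the Grothendieck ring. We deduce that a nontrivial perfect integral modular fusion category has rank at least~$22$, with equality exactly for the twisted Drinfeld doubles of $A_5$, and rank at least~$57$ in odd dimension. The previous bounds were $15$ and~$27$. We also prove the conjecture that no prime divisor of the dimension exceeds the rank.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

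\section{Introduction}
Theorem~\ref{thm:main} constrains the modular data of an integral modular fusion category one prime at a time. Its starting point is the criterion of Dong and Palcoux \cite[Theorem~1.1]{DP}, which extends an argument of Etingof, Nikshych and Ostrik \cite[Lemmas~9.3 and~9.13]{ENO11}. That criterion comes from two facts: an entry of the $S$-matrix is divisible by the dimensions of the two objects indexing it, and the norm of a column is known. We prove the divisibility for every matrix in the representation of the modular group, and show that the part of this representation belonging to a prime $p$ has only powers of $p$ in its denominators.

We work over $\mathbb C$, and an integral modular fusion category $\CC$ carries its positive spherical structure. For a simple object $X$, write $d_X=\FPdim(X)$ and let $\theta_X$ be its twist. Let $s_{X,Y}$ be the trace of the double braiding. The category is \emph{perfect} if the unit $\one$ is its only invertible object, and \emph{simple} if it has no nontrivial proper fusion subcategory. For a set of primes $\pi$ with complement $\pi'$, let $a_\pi$ be the $\pi$-part of a positive integer $a$, and $\theta_{X,\pi}$ the $\pi$-part of the root of unity $\theta_X$.

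The normalized modular data define a unitary representation $\rho$ of a group $\Gamma=\SL_2(\ZZ/n)$, recalled in \S\ref{sec:prelim}. The group $\Gamma_\pi=\SL_2(\ZZ/n_\pi)$ is a direct factor of $\Gamma$. Accordingly the normalized $S$-matrix factors as $S=S_\pi S_{\pi'}$ with $S_\pi\in\rho(\Gamma_\pi)$. Fix a maximal ideal $\pp$ over a prime $p$ in the ring of algebraic integers. Simple objects $X$ and $Y$ belong to the same \emph{$p$-block} if $s_{X,V}/d_X\equiv s_{Y,V}/d_Y\pmod\pp$ for every simple $V$. The block of the unit is the \emph{principal} block $B_p$.

\begin{theorem}\label{thm:main}
Let $X$ be a simple object of an integral modular fusion category $\CC$.
\begin{enumerate}
\item[(i)] Let $\pi$ be a set of primes, and let $M$ be $S_\pi$ or any other matrix in $\rho(\Gamma_\pi)$. Then
\begin{equation}\label{eq:local}
 \sum_{Y:\ M_{X,Y}\ne0}\lcm(d_X,d_Y)_\pi^2\leq\FPdim(\CC)_\pi.
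\end{equation}
\item[(ii)] The $p$-blocks are the connected components of the graph joining $Y$ and $Z$ when $(S_p)_{Y,Z}\ne0$. In particular they do not depend on $\pp$. On each $p$-block $B$ the root of unity $\theta_{Y,p'}$ is constant, and
\begin{equation}\label{eq:block}
 \sum_{Y\in B}(d_Y)_p^2\leq\FPdim(\CC)_p.
\end{equation}
\item[(iii)] For each $p$-block $B$, the following divisibility holds among algebraic integers:
\begin{equation}\label{eq:orth}
 \FPdim(\CC)_p\ \Bigm|\ \sum_{Y\in B}d_Y\,s_{X,Y}.
\end{equation}
The sum is zero if $p$ divides the order of $\theta_X$.
\end{enumerate}
\end{theorem}

When $\pi$ contains all primes and $M=S$, \eqref{eq:local} is the inequality of \cite{DP}. The divisibility conditions of \cite{DP} come from orthogonality with the unit column, and \eqref{eq:orth} separates this relation into blocks. For instance, in the perfect case \cite{DP} finds in each non-unit column a nonzero entry at a non-unit object of dimension prime to $p$. When $p$ divides $\FPdim(\CC)$, we can choose this object in $B_p$, so that its twist has $p$-power order.

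Parts (ii) and (iii) are modelled on Brauer's theory for finite groups, in particular on Osima's theorem, the Brauer--Feit bound and the second main theorem \cite{Nav}. For the Drinfeld double of a finite group, the blocks of the Grothendieck ring were described by Bonnaf\'e \cite{Bon}. In the absence of a group we use the generalized Frobenius--Schur indicators of Ng and Schauenburg \cite{NS10}. The idea of reducing an indicator modulo $\pp$ comes from the proofs of Cauchy's theorem in \cite{KSZ,NS07}. The splitting of $\rho$ over the primes is a standard tool, used for example in \cite{NRW,Sch}.

The main application is to perfect categories of low rank. Bruillard and Rowell approached the integral classification through Egyptian fractions \cite{BrRo}. Alekseyev, Bruns, Palcoux and Petrov showed that perfect integral modular categories are trivial through rank~$13$, and pointed out the perfect example $\mathcal Z(\Rep(A_5))$ of rank~$22$ \cite{ABPP}. Dong and Palcoux settled rank~$14$ and left $250$ perfect types at rank~$15$ \cite{DP}. The numerical catalogues \cite{Atlas,Atlas2} go further, but are not certified to be complete. We determine the minimal rank and the categories attaining it, without any computer enumeration.

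\begin{corollary}\label{cor:22}
A nontrivial perfect integral modular fusion category has rank at least~$22$. Equality holds if and only if it is braided equivalent to $\mathcal Z(\VVec(A_5,\omega))$ for some $3$-cocycle $\omega$.
\end{corollary}

In odd dimension, nontrivial perfect categories had been excluded through rank~$25$ \cite{ABPP,DP}.

\begin{corollary}\label{cor:odd}
A nontrivial perfect odd-dimensional modular fusion category has rank at least~$57$.
\end{corollary}

The last consequence was proved through rank~$21$ and conjectured in general in \cite{ABPP}.

\begin{corollary}\label{cor:prime}
Every prime divisor of the dimension of an integral modular fusion category is at most its rank.
\end{corollary}

It follows from the first two corollaries that a non-pointed simple integral modular fusion category would have rank at least~$23$, and at least~$57$ in odd dimension. We do not decide whether one exists, a problem tied to \cite[Question~2]{ENO11}. We do not claim that $57$ is optimal, and we do not treat the non-perfect types left at rank~$15$ in \cite{DP}.

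\section{Number-theoretic preliminaries}\label{sec:prelim}

Let $\alpha$ be a nonzero cyclotomic integer with conjugates $\alpha_1,\dots,\alpha_e$ and norm $N(\alpha)$. The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:mean}
 \frac{|\alpha_1|^2+\dots+|\alpha_e|^2}{e}\geq|N(\alpha)|^{2/e}\geq1.
\end{equation}
The left side is the Galois mean of $|\alpha|^2$, because the Galois group is abelian. This is the averaging used in \cite{DP}.

Put $D=\sqrt{\FPdim(\CC)}$. The \emph{codegree} $f_X=D^2/d_X^2$ is an integer \cite[Proposition~8.14.6]{EGNO15}, and $\sum_X1/f_X=1$. Matrices act on the space with basis $(e_X)$ indexed by the simple objects. Set $S=(s_{X^*,Y}/D)$ and $T=\diag(\theta_X)$. The matrix $S$ is symmetric and unitary, and $s_{X^*,Y}=\overline{s_{X,Y}}$. The functions $\varphi_X(V)=s_{X^*,V}/d_X$ are the characters of the Grothendieck ring, and their values are algebraic integers \cite[\S\S8.13--8.14]{EGNO15}. We have
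\begin{equation}\label{eq:column}
 \sqrt{f_X}\,Se_X=\sum_V\varphi_X(V)e_V,\qquad \sum_V|\varphi_X(V)|^2=f_X.
\end{equation}
The fusion matrix $(N_V)_{X,Y}=\dim\Hom(X,V\otimes Y)$ equals $S^{-1}\Delta_VS$, where $\Delta_V=\diag(\varphi_X(V))$. Write $E_I$ for the coordinate projection onto a set $I$ of simple objects. Orthogonality of the characters reads
\begin{equation}\label{eq:idem}
 f_YE_{\{Y\}}=\sum_V\overline{\varphi_Y(V)}\,\Delta_V.
\end{equation}

There is a root of unity $\xi$ with $(ST)^3=\xi S^2$. Choose $\gamma$ with $\gamma^3=\xi^{-1}$ and let $n$ be the order of $\gamma T$. The representation $\rho$ of $\SL_2(\ZZ)$ sends
\[
 \fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto S,\qquad
 \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto\gamma T.
\]
By \cite[Theorem~II]{DLN}, it factors through $\Gamma=\SL_2(\ZZ/n)$ and has entries in $\QQ(\zeta_n)$, where $\zeta_n=e^{2\pi i/n}$. The same theorem gives, for the automorphism $\sigma=\sigma_a\colon\zeta_n\mapsto\zeta_n^a$,
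\begin{equation}\label{eq:galois}
 \sigma(\rho(g))=\rho(\delta g\delta^{-1}),\quad \delta=\diag(a,1),
 \qquad \gamma\theta_{\hat\sigma X}=\sigma^2(\gamma\theta_X).
\end{equation}
Here $\hat\sigma$ is the permutation defined by $\varphi_{\hat\sigma X}=\sigma\circ\varphi_X$, and the first identity need only be checked on $\fs$ and $\ft$. Since $\CC$ is integral, $\hat\sigma$ fixes the unit and preserves dimensions, and $\varphi_X(\hat\sigma Y)=\sigma(\varphi_X(Y))$. In particular $\sigma^2(\gamma)=\gamma$ for all $\sigma$, so $\gamma^{24}=1$. We may therefore choose $\gamma$ with $\gamma^8=1$. Then $\xi^8=1$ and $\theta_{\hat\sigma X}=\sigma^2(\theta_X)$.

Let $S_\pi$ and $T_\pi$ be the images under $\rho$ of the components of $\fs$ and $\ft$ in $\Gamma_\pi$. Thus $T_\pi$ is the $\pi$-part of $\gamma T$, and $\rho(\Gamma_\pi)$ is generated by $T_\pi$ and $S^{-1}T_\pi S=S_\pi^{-1}T_\pi S_\pi$. By \eqref{eq:galois}, the matrices in $\rho(\Gamma_\pi)$ have entries in $\QQ(\zeta_{n_\pi})$. Taking $a=-1$ gives $\overline{S_\pi}=S_\pi^{-1}$, so $S_\pi$ is symmetric.

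We use the results of Ng and Schauenburg in the following form.

\begin{lemma}[{\cite[\S2 and Theorem~5.4]{NS10}}]\label{lem:NS}
Let $X,Y$ be simple, let $V$ be an object and let $k\geq1$. There is an operator $U$ on a space of dimension $(N_V^k)_{X,Y}$ such that $U^k=\theta_X/\theta_Y$ and, for every integer $l$,
\[
 \Tr(U^l)=\bigl(\rho(g)N_V^{\,j}\rho(g)^{-1}\bigr)_{X,Y}.
\]
Here $j=\gcd(l,k)$, and $g\in\SL_2(\ZZ)$ is any matrix with second column $(l/j,k/j)$.
\end{lemma}

To match the notation of \cite{NS10}, take $\mathbf X=X\boxtimes Y^*$ in $\mathcal Z(\CC)\simeq\CC\boxtimes\CC^{\mathrm{rev}}$. Then $U$ is the inverse of their rotation operator on $\Hom(X\otimes Y^*,V^{\otimes k})$, and $\Tr(U^l)$ is the indicator $\nu^{\mathbf X}_{k,-l}(V)$. The canonical modular representation of the center is $\rho\otimes\overline\rho$, which acts on matrices by conjugation. Their equivariance theorem thus becomes the displayed formula.

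Every element of $\Gamma$ lifts to a matrix with positive lower right entry, and the eigenvalues of $U$ are roots of unity. Hence
\begin{equation}\label{eq:integral}
 \rho(g)N_V\rho(g)^{-1}\ \text{ has entries in }\ZZ[\zeta_n]\text{ for all }g\in\Gamma.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $R$ be the localization of $\ZZ[\zeta_n]$ at $\pp$, with uniformizer $\varpi$ and valuation $v$. Let $A$ be the commutative $R$-algebra spanned by the $N_V$. The column of $\sum c_VN_V$ indexed by the unit is $(c_V)$. So an element of $A$ whose entries vanish modulo $\pp$ lies in $\varpi A$. Choose a power $q>1$ of $p$ such that $q\equiv0\pmod{n_p}$ and $q\equiv1\pmod{n_{p'}}$. Then $c^q\equiv c\pmod\pp$ for all $c\in R$.

\begin{lemma}\label{lem:frob}
For $x\in A$, we have $S_p^{-1}xS_p\equiv x^q\pmod\pp$.
\end{lemma}
\begin{proof}
Both sides have entries in $R$ by \eqref{eq:integral}, and both are $R$-linear in $x$ modulo $\pp$. So we may take $x=N_V$. Apply Lemma~\ref{lem:NS} with $k=q$ and an integer $l$ such that $l\equiv0\pmod{n_{p'}}$ and $l\equiv1\pmod{pn_p}$. The operator $U^{ql}=(\theta_X/\theta_Y)^l$ has $p$-power order. Hence all eigenvalues of $U^l$ are congruent to $1$ modulo $\pp$, and $\Tr(U^l)\equiv(N_V^q)_{X,Y}$.

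Modulo $n$, the vector $(l,q)$ is the second column of the element of $\Gamma$ equal to $\fs^{-1}$ at $p$ and to the identity elsewhere. So $g$ is this element times a lower unitriangular matrix. The image of the latter is a power of $S^{-1}\gamma TS$, which commutes with $N_V$. Thus $\Tr(U^l)=(S_p^{-1}N_VS_p)_{X,Y}$.
\end{proof}

\begin{lemma}\label{lem:blocks}
The $p$-blocks are the connected components of $S_p$, and $\epsilon_B=S^{-1}E_BS$ lies in $A$ for each block $B$.
\end{lemma}
\begin{proof}
Let $I$ be a connected component. Then $E_I$ commutes with $S_p$, and so does $\epsilon_I=S^{-1}E_IS$. By \eqref{eq:idem} there is a least $k\geq0$ such that $x=\varpi^k\epsilon_I$ lies in $A$. If $k>0$, Lemma~\ref{lem:frob} gives
\[
 x=S_p^{-1}xS_p\equiv x^q=\varpi^{k(q-1)}x\equiv0\pmod\pp,
\]
against the minimality of $k$. Hence $\epsilon_I\in A$. The character $\varphi_Y$ takes the value $1$ on $\epsilon_I$ if $Y\in I$, and $0$ otherwise. So $I$ is a union of blocks.

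For the converse, fix $V$ and pass to the completion of $R$. The matrices $\Delta_V^{q^j}$ converge as $j\to\infty$. The limit $\widehat\Delta$ is diagonal and congruent to $\Delta_V$. We claim that $\widehat N=S^{-1}\widehat\Delta S=\lim N_V^{q^j}$ commutes with $T_p$.

Suppose that $\theta_{X,p}\ne\theta_{Y,p}$, and take $U$ as in Lemma~\ref{lem:NS} with $k=p^b\geq n_p$. The traces of all its powers lie in $\QQ(\zeta_n)$, hence so do the coefficients of its characteristic polynomial. Each eigenvalue is a $p^b$-th root of $\theta_X/\theta_Y$, so its order is divisible by $p^{b+1}$. Its degree over $\QQ(\zeta_n)$ is therefore divisible by $p^{b+1}/n_p$. It follows that $p^{b+1}/n_p$ divides the dimension $(N_V^{p^b})_{X,Y}$. Letting $b$ grow, we obtain $\widehat N_{X,Y}=0$, which proves the claim.

The matrix $\widehat N$ also commutes with $S^{-1}T_pS$, since $S$ diagonalizes both. So it commutes with $\rho(\Gamma_p)$, and $\widehat\Delta$ commutes with $S_p$. If $\varphi_X(V)\not\equiv\varphi_Y(V)$, the corresponding entries of $\widehat\Delta$ differ, and $(S_p)_{X,Y}=0$.
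\end{proof}

\begin{lemma}\label{lem:int}
The matrix $T_{p'}$ is constant on each $p$-block, and the matrices in $\rho(\Gamma_{p'})$ have entries in $R$. For every $g\in\Gamma$, the number $\sqrt{f_Y}\,\rho(g)_{X,Y}$ is an algebraic integer.
\end{lemma}
\begin{proof}
The diagonal matrix $T_{p'}$ commutes with $S_p$, so it is constant on its components. Thus $S^{-1}T_{p'}S$ is an $R$-linear combination of the $\epsilon_B$ and has entries in $R$. This matrix and $T_{p'}$ generate the finite group $\rho(\Gamma_{p'})$.

Conjugating \eqref{eq:idem} by $\rho(g)$ and using \eqref{eq:integral}, we see on the diagonal that $f_Y|\rho(g)_{X,Y}|^2$ is an algebraic integer. If $g\in\Gamma_p$, then $\rho(g)_{X,Y}$ lies in $\QQ(\zeta_{n_p})$. This field has only one prime over $p$, so the entry and its complex conjugate have the same valuation. Hence $\sqrt{f_Y}\,\rho(g)e_Y$ has entries in $R$. Multiplication on the left by $\rho(\Gamma_{p'})$ extends this to all $g\in\Gamma$. Since $p$ and $\pp$ are arbitrary, the last assertion follows.
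\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Lemma~\ref{lem:int} for $M$ and for $M^{-1}=\overline M^{\,t}$, both $\sqrt{f_Y}M_{X,Y}$ and $\sqrt{f_X}M_{X,Y}$ are algebraic integers. By the same lemma $M_{X,Y}$ is integral at the primes outside $\pi$. Therefore
\[
 \sqrt{\gcd(f_X,f_Y)_\pi}\;M_{X,Y}=\frac{\sqrt{\FPdim(\CC)_\pi}}{\lcm(d_X,d_Y)_\pi}\,M_{X,Y}
\]
is a cyclotomic integer. Take the Galois mean of $\sum_Y|M_{X,Y}|^2=1$ and apply \eqref{eq:mean} to each nonzero term.

(ii) Only \eqref{eq:block} remains. For $Y\in B$, put
\[
 b_Y=\sqrt{f_Y}\,S_pe_Y=S_{p'}^{-1}\sum_V\varphi_Y(V)e_V.
\]
The matrix $S_{p'}$ is invertible over $R$ and $\varphi_Y(\one)=1$. So the reduction of $b_Y$ modulo $\pp$ is nonzero, and it is the same for all $Y\in B$. Let $Z\in B$ index a nonzero coordinate of this reduction. Choose $X_0\in B$ with $v(f_{X_0})$ maximal. By symmetry of $S_p$,
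\[
 b_Z(X_0)=\sqrt{f_Z/f_{X_0}}\;b_{X_0}(Z).
\]
The left side lies in $R$ and $b_{X_0}(Z)$ is a unit. This forces $v(f_Z)=v(f_{X_0})$, so $b_Z(X_0)$ is a unit too. Hence $b_Y(X_0)$ is a unit for all $Y\in B$. We have proved that
\begin{equation}\label{eq:height}
 (S_p)_{X_0,Y}\ne0\ \text{ for all }Y\in B,\ \text{ whenever $(d_{X_0})_p$ is minimal on $B$.}
\end{equation}
Now \eqref{eq:block} follows from \eqref{eq:local} for $X_0$.

(iii) The sum equals $D^2(\epsilon_B)_{X,\one}$, and $\epsilon_B\in A$ for every choice of $\pp$ over $p$. This gives \eqref{eq:orth}. The projection $E_B$ commutes with $\rho(\Gamma_p)$, which is normalized by $S$. So $\epsilon_B$ commutes with $T_p$, and $(\epsilon_B)_{X,\one}=0$ unless $\theta_{X,p}=1$.
\end{proof}

\noindent\textit{Using the blocks.}
Let $P$ be the set of primes dividing $\FPdim(\CC)$, and let $m$ be the squarefree part of $\FPdim(\CC)$. Every codegree is $m$ times a square. If $p\in P$, then $p$ divides $\FPdim(\CC)_p/(d_X)_p$. Dividing \eqref{eq:orth} by $d_X$ and separating the unit, we find that
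\begin{equation}\label{eq:witness}
 \text{for all $X$ and $p\in P$, some $Y\in B_p\setminus\{\one\}$ has $p\nmid d_Y$ and $s_{X,Y}\ne0$.}
\end{equation}
The $p'$-part of the twist is constant on a $p$-block. In contrast, its $p$-part must vary.

\begin{proposition}\label{prop:twists}
Let $B$ be a $p$-block. It contains an object with $\theta_{Y,p}=1$. If $B=\{X\}$, then $p\nmid f_X$. If $|B|>1$, then $p\mid f_Y$ for all $Y\in B$, and the following hold.
\begin{enumerate}
\item[(a)] If $p=2$ or $p\nmid m$, then $\theta_{Y,p}$ takes at least $p$ values on $B$.
\item[(b)] If $p$ is odd and $p\mid m$, then $\theta_{Y,p}$ takes at least $(p+1)/2$ values on $B$, and $|B|\geq(p+3)/2$. Moreover $|B_p|\geq p$.
\end{enumerate}
In particular, $p$ divides $f_X$ whenever it divides the order of $\theta_X$.
\end{proposition}
\begin{proof}
Put $u=E_BS_{p'}e_\one$ and $w=\sum_{Y\in B}d_Ye_Y$. Then $S_pu=w/D$, so $u\ne0$. Since $T_p$ commutes with $E_BS_{p'}$, the vector $u$ is supported on objects with $\theta_{Y,p}=1$. The assertions on codegrees follow from \eqref{eq:orth} with the unit object and from \eqref{eq:block}, respectively. If $T_p$ is scalar on $B$, so is $\rho(\Gamma_p)$, and $|B|=1$. This settles $p=2$.

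Let $p$ be odd and $|B|>1$. Consider the automorphisms $\sigma_a$ with $a\equiv1\pmod{n_{p'}}$. They act trivially modulo $\pp$, so they preserve $B$. If some $\theta_{Y,p}$ has order at least $p^2$, then \eqref{eq:galois} yields at least $1+p(p-1)/2>p$ values, and we are done. Otherwise write
\[
 w^tT_pw=\sum_{Y\in B}d_Y^2\theta_{Y,p}=\sum_{j=0}^{p-1}w_j\zeta_p^j,
\]
where $w_j$ is the sum of the $d_Y^2$ with $\theta_{Y,p}=\zeta_p^j$. The relations $S_pT_pS_p=T_p^{-1}S_pT_p^{-1}$ and $T_pu=u$ give
\begin{equation}\label{eq:gauss}
 (S_pu)^tT_p(S_pu)=u^tS_pu,
\end{equation}
that is, $w^tT_pw=D\,u^tw$. Our automorphisms fix $u$ and $w$. They fix $D$ if $p\nmid m$, and multiply it by the Legendre symbol $(a/p)$ if $p\mid m$. In the first case $\sum w_j\zeta_p^j$ is rational, so $w_1=\dots=w_{p-1}$, which proves (a).

In the second case the sum is a rational multiple of the Gauss sum $\tau=\sum_j(j/p)\zeta_p^j$. Hence $w_j=w_0+c\,(j/p)$ for some rational $c$, and at least $(p+1)/2$ of the $w_j$ are positive. If $|B|=(p+1)/2$, then $|c|=w_0$, and some $w_j=2w_0$ with both $w_j$ and $w_0$ nonzero squares. This is impossible.

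Finally suppose that $B=B_p$ and $|B|<p$. The nontrivial twists on $B$ then form one Galois class under the $\sigma_a^2$, and each occurs once. Our automorphisms multiply $S_pe_\one=S_{p'}^{-1}Se_\one$ by $(a/p)$. So $S_pe_\one=\tau y$ for a rational vector $y$ with $\sum y_Y^2=1/p$. Apply \eqref{eq:gauss} with $e_\one$ in place of $u$, and define $w_j$ using $y_Y^2$ in place of $d_Y^2$. Again $w_j=w_0+c\,(j/p)$ and $|c|=w_0$, and now $pw_0=1/p$. Thus $2/p^2$ is the square of a coordinate of $y$, a contradiction.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Proof of Corollary~\ref{cor:prime}}
If $p\in P$, then $p\mid f_\one$, so $|B_p|>1$. Proposition~\ref{prop:twists} gives $|B_p|\geq p$.\qed

\subsection{Simple categories}\label{sec:simple}

In this subsection $\CC$ is non-pointed and simple, hence perfect. We use two results of \cite{ENO11}. By Corollary~7.2 there, a simple object of dimension $p^k>1$ would give a nontrivial symmetric subcategory, so there is none. By Lemma~7.1 there, if $d_X$ and $d_Y$ are coprime, then either $s_{X,Y}=0$ or the double braiding of $X$ and $Y$ is scalar. In the latter case $X$ centralizes $Y\otimes Y^*$, which generates $\CC$ unless $Y=\one$. Hence $s_{X,Y}=0$ for non-unit objects of coprime dimensions.

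\begin{lemma}\label{lem:coprime}
For $p\in P$, the dimensions of the non-unit objects of $B_p$ are pairwise non-coprime and have gcd one. Consequently $|P|\geq3$ and $D\geq30$. If $|P|=3$, then $p^3\mid\FPdim(\CC)$ for all $p\in P$.
\end{lemma}
\begin{proof}
Suppose that $Y,Z\in B_p$ are non-unit objects of coprime dimensions, with $p\nmid d_Z$, say. Then $\varphi_Y(Z)\equiv d_Z\not\equiv0\pmod\pp$, contrary to $s_{Y,Z}=0$. Next choose $X$ with $\theta_{X,p}\ne1$. Theorem~\ref{thm:main}(iii) gives $\sum_{Y\in B_p}d_Ys_{X,Y}/d_X=0$, in which the unit contributes $1$. So the gcd is one.

Pairwise non-coprime integers with gcd one involve at least three primes, and $d_Y^2\mid D^2$. If $|P|=3$, then $p$ is one of these primes. So some $Y\in B_p$ has both $p\mid d_Y$ and $p\mid f_Y$.
\end{proof}

Suppose now that $f_X$ is a power of a prime $p$, and let $\Sigma=\{Y:\varphi_X(Y)\ne0\}$. For every other prime, $X$ is alone in its block. Hence $Se_X$ is a multiple of $S_pe_X$. Since $\one\in\Sigma$, we get $X\in B_p$ and $\Sigma\subset B_p$. Thus $\varphi_X(Y)\equiv d_Y\pmod\pp$ for all $Y$, and $\Sigma$ contains every simple object of dimension prime to $p$. The $(X,\one)$ entries of $S^2$ and of $STS=\xi T^{-1}ST^{-1}$ give
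\begin{equation}\label{eq:two}
 \sum_{Y\in\Sigma}\varphi_X(Y)d_Y=0,\qquad
 \sum_{Y\in\Sigma}\varphi_X(Y)d_Y\theta_Y=\xi\theta_X^{-1}D.
\end{equation}
So $\Sigma$ contains an object with nontrivial twist.

The set $\Sigma$ is a union of Galois orbits. The \emph{weight} of an orbit is the integer $\sum|\varphi_X(Y)|^2$, summed over its members. The weights add up to $f_X$, and by \eqref{eq:mean} each is at least the size of its orbit. If $p\mid d_Y$, then $\varphi_X(Y)\in\pp$. In that case the weight of the orbit of $Y$ is divisible by $p$, and it is at least $e\,p^{2/e}\geq4$, where $e$ is the degree of $\varphi_X(Y)$. For $p=3$ it is therefore at least $6$.

Let $W$ be the set of non-unit $Y\in\Sigma$ such that $\theta_Y=1$ and $f_Y$ is not a power of $p$. For each $\ell\in P\setminus\{p\}$, \eqref{eq:witness} provides a non-unit $Y\in\Sigma\cap B_\ell$ with $\ell\nmid d_Y$. Its twist has both $p$-power and $\ell$-power order, so $Y\in W$. Hence the gcd of the dimensions in $W$ is a power of $p$. No single dimension is a prime power, and any two have a common factor by Lemma~\ref{lem:coprime}. We conclude that
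\begin{equation}\label{eq:W}
 \text{$W$ contains either three distinct dimensions, or two distinct dimensions divisible by $p$.}
\end{equation}

\begin{lemma}\label{lem:three}
Suppose that $P=\{p,\ell_1,\ell_2\}$ and that $f_X$ is a power of $p$. Then $W$ contains objects $Y_1,Y_2$ in different orbits with $p\mid d_{Y_i}$ and $\ell_i\nmid d_{Y_i}$. Moreover $f_X\geq11$.
\end{lemma}
\begin{proof}
Take $Y_i\in W$ with $\ell_i\nmid d_{Y_i}$. Its dimension is not a prime power, so it is divisible by both remaining primes. The unit and these two orbits have total weight at least $9$, and at least $13$ if $p=3$.
\end{proof}

\begin{lemma}\label{lem:49}
No simple object of $\CC$ has codegree $4$ or $9$.
\end{lemma}
\begin{proof}
By \eqref{eq:W} the set $W$ has weight at least $3$. The unit and an orbit with nontrivial twist bring the total to at least $5$, so $f_X\ne4$.

Suppose that $f_X=9$. Then $m=1$ and $D$ is an integer. Two orbits of dimension divisible by $3$ would weigh at least $12$. So $W$ contains three distinct dimensions and $\Sigma$ has at least five orbits. Even one orbit of dimension divisible by $3$ would now give total weight at least $10$. Thus all dimensions in $\Sigma$ are prime to $3$.

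We have $|\Sigma|\leq9$, so $\sum|\varphi_X(Y)|\leq9$ by Cauchy--Schwarz. As $d_\one<D/9$, the second identity in \eqref{eq:two} requires some $Y\in\Sigma$ with $d_Y>D/9$. Then $f_Y<81$, and so $\FPdim(\CC)_3=9$. Every member of $B_3$ has codegree divisible by $3$, hence dimension prime to $3$. So $B_3=\Sigma$ is the set of all simple objects of dimension prime to $3$. Reducing $\sum d_Y^2$ modulo $3$ shows that $3$ divides $|B_3|$. By Proposition~\ref{prop:twists}, $B_3$ contains two objects with distinct nontrivial twists. Hence $|B_3|$ is $6$ or $9$.

Assume that $|B_3|=9$. Let $Y\in B_3$ be fixed by the Galois group. Then $Se_Y$ is rational, so $S_3e_Y=S_{3'}^{-1}Se_Y$ has entries in $\QQ(\zeta_{n_3})\cap\QQ(\zeta_{n_{3'}})=\QQ$. By Lemma~\ref{lem:int} and \eqref{eq:height}, the vector $3S_3e_Y$ has nine nonzero integer entries, and they must all be $\pm1$. Two such vectors cannot be orthogonal, so the unit is the only fixed object in $B_3$. It follows that $|W|\geq6$. The two remaining non-unit objects then form a Galois orbit and have distinct twists. But a root of unity of $3$-power order has either one or at least three images under the automorphisms $\sigma^2$, a contradiction.

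Assume that $|B_3|=6$. Then $W=\{Y_1,Y_2,Y_3\}$, and the other two non-unit objects have twists $\zeta_3$ and $\zeta_3^2$. One of these two is $X$. All six objects are Galois fixed, being distinguished by dimension and twist. So $\varphi_X$ takes integer values on $B_3$, one equal to $\pm2$ and five to $\pm1$. Let $c_\zeta$ be the sum of $\varphi_X(Y)d_Y$ over the objects of twist $\zeta$. In \eqref{eq:two} we have $\xi\in\QQ(\zeta_3)$, so $\xi=\pm1$. Solving these equations for the integers $c_\zeta$ gives
\[
 c_1=-\xi D/3,\qquad c_{\theta_X^{-1}}=2\xi D/3.
\]
The second sum has a single term, whose object has dimension at most $D/3$. So the value $\pm2$ occurs there, and $D/3\leq1+d_{Y_1}+d_{Y_2}+d_{Y_3}$. These three dimensions are pairwise non-coprime with gcd one. Choose a prime $\ell_i$ dividing the two other than $d_{Y_i}$. The $\ell_i$ are distinct and different from $3$, and $d_{Y_i}$ divides $D/(3\ell_i)$. Therefore
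\[
 1\leq\frac3D+\frac12+\frac15+\frac17,
\]
which is false since $D\geq30$.
\end{proof}

We next count objects by their twists. Put $\nu_2=\beta_2=2$, and put $\nu_\ell=(\ell+1)/2$ and $\beta_\ell=(\ell+3)/2$ for odd primes $\ell$. Define
\[
 \nu=\prod_{\ell\mid m}\nu_\ell,\qquad
 \beta=\max_{\ell\mid m}\frac{\nu\beta_\ell}{\nu_\ell},\qquad
 \kappa=1+\sum_{p\in P,\ p\nmid m}(p-1),
\]
with $\nu=\beta=1$ if $m=1$. Let $\theta'_Y$ be the part of $\theta_Y$ of order prime to $m$. For $p\in P$ with $p\nmid m$, let $\mathcal O_p$ be the set of simple objects for which $\theta'_Y$ is nontrivial of $p$-power order. These sets are disjoint.

\begin{lemma}\label{lem:count}
The set $\mathcal O_p$ contains at least $(p-1)\beta$ objects and $(p-1)\nu$ distinct twists, and its members have codegree at least $mp^2$. The category has rank at least $\kappa\beta$ and at least $\kappa\nu$ distinct twists.
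\end{lemma}
\begin{proof}
By Proposition~\ref{prop:twists} for $B_p$, the function $\theta'$ takes at least $p-1$ values on $\mathcal O_p$. It also takes the value $1$. Each fibre of $\theta'$ is a union of $\ell$-blocks for every $\ell\mid m$, and none of these is a singleton because $\ell$ divides all codegrees. Within an $\ell$-block the $\ell$-part of the twist takes at least $\nu_\ell$ values while the other parts stay fixed. Doing this for each $\ell\mid m$ in turn gives $\nu$ twists in each fibre. If we omit one prime $\ell$, we reach $\nu/\nu_\ell$ different $\ell$-blocks, each of size at least $\beta_\ell$. Finally, for $Y\in\mathcal O_p$ the prime $p$ divides the square $f_Y/m$.
\end{proof}

In the two rank estimates below, we obtain contradictions from
\begin{equation}\label{eq:mass}
 \mu:=\sum_{Y\ne\one}\frac1{f_Y}=1-\frac1{D^2}>0.99.
\end{equation}
Note also that the rank exceeds the smallest codegree, hence exceeds $m$.

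\subsection{Proof of Corollary~\ref{cor:22}}

\begin{proposition}\label{prop:simple}
A non-pointed simple integral modular fusion category has rank at least $23$.
\end{proposition}
\begin{proof}
Suppose that the rank is at most $22$. Then $m\leq21$, $\kappa\beta\leq22$, and $\mu$ has at most $21$ terms. Recall that $|P|\geq3$.

For $m=6,10,14,21$ we have $\beta=6,8,10,12$ and $\kappa\geq5,3,3,2$, respectively, so $\kappa\beta>22$. For $m=15$ we have $\beta=9$, and Lemma~\ref{lem:count} gives $\mu\leq9/60+12/15=0.95$. If $m\geq11$ is prime, then $\beta\geq7$ and $\kappa\geq4$.

Let $m=2,3,5,7$, so that $\beta=2,3,4,5$. If $|P|\geq4$, then $\kappa\geq13,12,10,8$, which is too large. So $|P|=3$, and by Lemma~\ref{lem:three} all codegrees are at least $18,12,20,28$, respectively. Apply Lemma~\ref{lem:count} to the largest prime in $P$ not dividing $m$. In the four cases $\mu$ is at most
\[
 \frac8{50}+\frac{13}{18},\qquad \frac{12}{75}+\frac9{12},\qquad
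 \frac8{45}+\frac{13}{20},\qquad \frac{21}{28}.
\]
Each bound is at most $0.91$.

It remains to treat $m=1$. By Lemma~\ref{lem:49} every codegree is $16$ or at least $25$. If $|P|\geq4$, the sets $\mathcal O_p$ for three odd primes give
\[
 \mu\leq\frac{2+4}{25}+\frac6{49}+\frac9{16}<0.93.
\]
So $|P|=3$. Some object $X$ has codegree $16$, and thus $P=\{2,\ell_1,\ell_2\}$. The sets $\mathcal O_{\ell_i}$ supply six objects of codegree at least $25$, all outside $B_2$. Lemma~\ref{lem:three} supplies $Y_1,Y_2\in B_2$ of even dimension. Their codegrees are at least $81$, since $\ell_i^4$ divides $\FPdim(\CC)$ by Lemma~\ref{lem:coprime}. At most $13$ non-unit objects remain.

If $\FPdim(\CC)_2=16$, then \eqref{eq:block} for $B_2$ leaves room for at most $16-1-4-4=7$ objects of codegree $16$. The remaining objects contribute at most $7/16+6/25<0.68$ to $\mu$. Otherwise $\FPdim(\CC)_2\geq64$. The number of simple objects of odd dimension is divisible by $4$, so at least three of them are non-units. They lie in $\Sigma\subset B_2$, hence are among the remaining objects, and their codegrees are at least $64$. The contribution is then at most $10/16+3/64<0.68$. In both cases
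\[
 \mu<\frac6{25}+\frac2{81}+0.68<0.95,
\]
contradicting \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:22}]
Let $\CC$ be nontrivial and perfect of rank $r\leq22$, and let $\mathcal E$ be a minimal nontrivial fusion subcategory. Its M\"uger center is trivial or equal to $\mathcal E$. Proposition~\ref{prop:simple} excludes the first case, so $\mathcal E$ is symmetric. By Deligne's theorem \cite[Theorem~2.43]{DrGNO}, $\mathcal E\simeq\Rep(G)$, where $G$ is nonabelian simple by minimality and perfectness. As $G$ has trivial center, $\mathcal E$ is Tannakian.

We recall the resulting description of $\CC$ \cite[\S4.4 and Proposition~4.56]{DrGNO}, \cite[Corollary~2.13]{BN13}. It is the equivariantization of a faithfully graded braided $G$-crossed category $\bigoplus_g\mathcal B_g$. A simple object $X$ is given by the $G$-orbit of a simple $Z\in\mathcal B_g$ and an irreducible projective representation of its stabilizer $G_Z\subset C_G(g)$, for a cocycle determined by $Z$. Its dimension is $[G:G_Z]\,d_Z$ times the degree of this representation. We say that $X$ lies over the class of $g$. The squared dimensions over a class $K$ add up to $|K|\,\FPdim(\CC)/|G|$, and the objects over the identity generate the centralizer $\mathcal E'$.

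For $V\in\Rep(G)$, the constituents of $V\otimes X$ come from the same orbit as $X$. Up to an inversion depending on conventions, the double braiding of $V$ and $X$ acts through $g$ on $V$, and $\varphi_X(V)$ is the character of $V$ at $g$. Take for $V$ the regular representation, and let $o(g)$ be the order of $g$. The balancing identity shows that all the twists $\theta_X\zeta$ with $\zeta^{o(g)}=1$ occur among the objects coming from this orbit. If $G$ has $k$ conjugacy classes, we obtain
\[
 r\geq k+\sum_{[g]\ne[1]}o(g)\geq k+(2+3+5)+2(k-4)=3k+2,
\]
since $|G|$ has at least three prime divisors. So $k\leq6$, and $G$ is $A_5$ or $\mathrm{PSL}_2(7)$ \cite{VV}. For the latter group the first bound is $6+2+3+4+7+7=29$. Hence $G=A_5$.

The centralizer of an involution in $A_5$ is a Klein four-group. An orbit over the involutions therefore gives one, two or four objects, all of the same dimension, and we have just excluded one. Suppose that there are only two objects over this class. They have codegree $2\cdot60/15=8$, so $m=2$ and every $2$-block has at least two elements. A character of degree $3$ takes the values $3,-1,0,(1\pm\sqrt5)/2$ on the five classes. Modulo a prime over $2$, each of the last two values differs from all the others. So the objects over either class of order $5$ form a union of $2$-blocks. There are at least five blocks in each union, as five values of $\theta_{Y,2'}$ occur. This gives $r\geq5+2+3+10+10=30$, a contradiction.

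Thus at least four objects lie over the involutions, and $r\geq5+4+3+5+5=22$. Equality forces $\mathcal E'=\mathcal E$. Then $\mathcal E$ is Lagrangian, and $\CC\simeq\mathcal Z(\VVec(A_5,\omega))$ by \cite[Remark~4.65 and Theorem~4.66]{DrGNO}.

Conversely, in such a center each $\mathcal B_g$ has a single simple object, with stabilizer $C_G(g)$. For $g\ne1$ this group has order $4$, $3$ or $5$. The nontrivial classes thus carry exactly $4,3,5,5$ objects, of dimensions $15,20,12,12$. So the center is perfect of rank $22$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:odd}}

An odd-dimensional category is integral \cite[Corollary~9.6.10]{EGNO15}. Take a minimal nontrivial fusion subcategory, as above. It cannot be symmetric, since there is no nonabelian simple group of odd order \cite{FT}. We may therefore assume that $\CC$ is non-pointed and simple, of rank $r<57$.

The unit is the only self-dual simple object \cite[Proposition~4.3]{BrRo}, and duality preserves twists. So $r\leq55$, and Lemma~\ref{lem:count} gives
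\[
 r\geq2\kappa\nu-1,\qquad |\mathcal O_p|\geq2(p-1)\nu.
\]
In particular $\kappa\nu\leq28$. Since $m<55$ is odd, it has at most two prime factors. For $m=15$ we have $\kappa\nu\geq7\cdot6$, for $m=21$ we have $\kappa\nu\geq5\cdot8$, and for the other composite values $\kappa\nu\geq3\cdot12$. If $m\geq11$ is prime, then $\kappa\nu\geq7\cdot6$.

Let $m=3,5,7$, so that $\nu=2,3,4$. If $|P|\geq4$, then $\kappa\geq17$, which is too large. So Lemma~\ref{lem:three} applies, and all codegrees are at least $27,45,63$, respectively. The three cases give the following upper bounds for $\mu$:
\[
 \frac{16}{75}+\frac{24}{147}+\frac{14}{27},\qquad
 \frac{36}{245}+\frac{18}{45},\qquad \frac{54}{63}.
\]
All are less than $0.9$, contradicting \eqref{eq:mass}.

Finally let $m=1$. All dimensions are odd, so $r\equiv\FPdim(\CC)\equiv1\pmod8$ and $r\leq49$. By Lemma~\ref{lem:49} the smallest codegree is $25$, and the codegrees divisible by $3$ are at least $81$. If $|P|\geq4$, then $\kappa\leq25$ forces $P=\{3,5,7,11\}$ or $\{3,5,7,13\}$, and
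\[
 \mu\leq\frac4{81}+\frac{12}{49}+\frac{20}{121}+\frac{12}{25}<0.95.
\]
So $|P|=3$. Take $X$ with $f_X=25$ and use the notation of \S\ref{sec:simple}. A non-unit orbit in $\Sigma$ consists of dual pairs, so its weight is twice an algebraic integer and hence even. If its dimension is divisible by $5$, its weight is thus at least $10$. The unit and the two orbits of Lemma~\ref{lem:three} have trivial twist and total weight at least $21$. The objects of $\Sigma$ with nontrivial twist therefore have total weight at most $4$. There are at most four of them, and their dimensions are prime to $5$. Since $5^4$ divides $\FPdim(\CC)$ by Lemma~\ref{lem:coprime}, these dimensions are at most $D/25$. Subtracting the two identities in \eqref{eq:two} and applying Cauchy--Schwarz, we get
\[
 D=\Bigl|\sum_{\theta_Y\ne1}\varphi_X(Y)d_Y(\theta_Y-1)\Bigr|\leq4\cdot\frac D{25}\cdot2<D.
\]
This contradiction completes the proof.\qed

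\end{document}
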